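\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{\bf Casimir energy of a spherical shell with Schwarzschild exterior, from weak fields to the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the Casimir energy of a massless scalar field which vanishes on a spherical shell of radius $a$, with flat spacetime inside and the Schwarzschild metric of mass $m$ outside, for every $a>2m$. The earlier treatment of this problem left the exterior finite part unevaluated and assumed that the surface divergences of the two faces cancel. We find the pole in closed form and show that the cancellation fails at first order in $m$. The finite part is obtained as an elementary function plus an absolutely convergent mode sum. We prove that its expansion in $m/a$ converges for every shell outside the horizon, and we determine the terms which diverge as $f=1-2m/a\to0$. After covariant renormalization the energy behaves as $[(f^{-1}+\frac12)\ln f+{\rm const}\,f^{-1}]/(10080\pi m)$, up to a term with a finite limit. The logarithmic terms do not depend on the local counterterms, so the Casimir force, which points outward in flat space, always points inward near the horizon.
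\end{abstract}

\newpage

\section{Introduction}

Boundaries and gravitational fields both change the zero-point energy of a quantum field \cite{Casimir}. In flat space the spherical shell is one of the best understood examples. Boyer found that the electromagnetic vacuum tends to expand a conducting sphere \cite{Boyer}, and the same holds for a scalar field with Dirichlet boundary condition \cite{BM}. In the zeta function method \cite{BVW} these energies are found by subtracting the uniform asymptotic expansion of the Bessel functions and summing the subtracted terms exactly \cite{BEKL,CEK}. In three space dimensions the interior and the exterior each give a pole, and the two poles cancel.

Less is known when the shell gravitates. Setare and Altaie \cite{SA} considered a Dirichlet shell with Minkowski interior and Schwarzschild exterior. They took the surface heat kernel coefficients of the two faces to cancel, and obtained a divergence proportional to the volume integral of the squared Riemann tensor. Their renormalized energy still contains the exterior zeta function, which is not evaluated. The cancellation, however, needs equal and opposite extrinsic curvatures, whereas the extrinsic curvature jumps across a shell which carries mass \cite{Israel}.

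Several neighbouring problems have been treated. The vacuum stress near a uniformly accelerated plate was found in \cite{CD}, and the pole and finite part of its energy in \cite{SDY}. This is the leading approximation to a shell near a horizon. The large negative vacuum energy outside a nearly black star was discussed in \cite{MI}. Local densities for a penetrable sphere between two static geometries were studied in \cite{BSY}. Recently the stress tensor of a transparent shell in the present geometry was computed, numerically and in analytic approximations, including the black hole limit \cite{ABOPT}. The conformal anomaly with boundary terms is also known \cite{DS,Fursaev,Solodukhin}. It determines the pole of the energy but not the finite part. To our knowledge, the finite energy of the shell of \cite{SA} has not been found for any $m\neq0$.

In this paper we find it for all $a>2m$, Eqs.(\ref{Ein}), (\ref{P}) and (\ref{Eout}). We use the subtraction method of \cite{BEKL,CEK}, applied to the derivative of the energy with respect to the radius; for boundary variations of flat-space Casimir energies see \cite{FS}. This avoids the long-range phase of the Schwarzschild modes. We then prove two properties of the nonlocal part. First, the energy is analytic in $2m/a$ on the plane cut along $[1,\infty)$, so that its weak-field series converges down to the horizon. Second, it has the horizon expansions (\ref{hor}) and (\ref{covhor}), which go one order beyond the accelerated plate and have a remainder tending to zero.

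Section 2 defines the energies and proves the asymptotic estimate used throughout. In section 3 we obtain the pole and the finite part. Sections 4 and 5 treat analyticity and the horizon limit, section 6 treats covariant renormalization, and section 7 contains our conclusions.

\section{Vacuum energy on the two sides of the shell}

We set $\hbar=c=G=1$. For $r>a$ the metric is
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},
\end{equation}
and for $r<a$ it is $-f(a)dt^2+dr^2+r^2d\Omega^2$, so that $t$ is continuous. In quantities attached to the shell, $r$ and $f$ are evaluated at $r=a$. The field is massless and conformally coupled, vanishes at $r=a$, and is in its ground state. If $\lambda_k$ are the squared frequencies with respect to $t$, the residue $P$ and the renormalized energy are defined by
\begin{equation}
E(s)=\frac{\mu^{2s}}2\sum_k\lambda_k^{1/2-s}=\frac Ps+E^{ren}+O(s).
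\label{def}
\end{equation}

The zeta function of the unit Dirichlet ball satisfies $\zeta(s-\frac12)=1/(315\pi s)+e_B+O(s)$, with $e_B\simeq0.00889$ \cite{CEK}. The interior eigenvalues are those of this ball multiplied by $f/a^2$. Therefore
\begin{equation}
P_{in}=\frac{\sqrt f}{630\pi a},\qquad
E^{ren}_{in}=P_{in}\ln\frac{\mu^2a^2}{f}+\frac{e_B\sqrt f}{2a}.
\label{Ein}
\end{equation}

Outside, the spectrum is continuous. We place a second Dirichlet wall at $r=b$, apply Eq.(\ref{def}) to the region between the walls, and define, for both the residue and the finite part,
\begin{equation}
E_{out}(a)=\lim_{a_1\to\infty}\,\lim_{b\to\infty}\,[E(a,b)-E(a_1,b)]
\label{outdef}
\end{equation}
at fixed $m$. This discards only a term independent of $a$, and makes the energy of an infinitely large shell zero. We shall see that the limits exist.

Let a prime denote $d/dx$, where $dx=dr/f$. For modes $\psi Y_{lm}/r$ the radial equation is
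\begin{equation}
-\psi''+U\psi=\lambda\psi,\qquad U=\nu^2V+W,\qquad V=\frac f{r^2},\qquad W=\Big(\frac34-f\Big)V,
\label{radial}
\end{equation}
where $\nu=l+\frac12$, so that $U\geq0$. Put $\lambda=-\kappa^2$. Let $w_b$ be the value of $-\psi'/\psi$ at the shell for the solution which vanishes at $b$, and $w$ the same quantity for the solution which decays at infinity. Each is the minimum of
\begin{equation}
{\cal E}[\psi]=\int[\psi'^2+(\kappa^2+U)\psi^2]\,dx,\qquad \psi|_{r=a}=1,
\label{min}
\end{equation}
under the corresponding outer condition. Hence $w_b$ decreases to $w$ as $b\to\infty$.

For the normalized eigenfunctions $\psi_n$ with given $l$, Hadamard's variation formula and Parseval's identity give
\begin{equation}
\lambda_n'=\psi_n'(a)^2,\qquad
\frac{\partial w_b}{\partial\kappa^2}=\int\psi^2dx=\sum_n\frac{\psi_n'(a)^2}{(\lambda_n+\kappa^2)^2},
\end{equation}
where $\lambda_n'$ is the derivative with respect to the position $x$ of the shell. For $1<\re s<\frac32$ it follows that
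$(\sum_n\lambda_n^{1/2-s})'=\pi^{-1}\cos\pi s\int_0^\infty\kappa^{1-2s}\partial_\kappa w_b\,d\kappa$.
We continue such integrals in $s$ by splitting the range and continuing the two parts separately. Integration by parts then produces no boundary terms, and for large $\re s$
\begin{equation}
E'(s)=-\mu^{2s}(1-2s)\frac{\cos\pi s}{\pi}\sum_\nu\nu\int_0^\infty\kappa^{-2s}w_b\,d\kappa .
\label{force}
\end{equation}
Here $E'(s)$ is again the derivative with respect to the position of the shell.

To continue Eq.(\ref{force}) we need a WKB estimate which is uniform in parameters and allows complex coefficients. Consider
\begin{equation}
({\cal A}\phi_y)_y=(\Lambda^2{\cal C}+{\cal D})\phi,\qquad \phi(0)=1,
\label{gen}
\end{equation}
on an interval which starts at $y=0$ and contains $[0,1]$. The solution $\phi$ has finite energy and vanishes at the far end. Suppose that
\begin{itemize}
\item[(i)] on $[0,1]$ the functions ${\cal A},{\cal C},{\cal D}$ and each of their derivatives are bounded;
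\item[(ii)] for some real $\alpha$, the real parts of $e^{i\alpha}{\cal A}$ and $e^{i\alpha}{\cal C}$ have a positive lower bound on $[0,1]$, and those of $e^{i\alpha}{\cal A}$ and $e^{i\alpha}(\Lambda^2{\cal C}+{\cal D})$ are nonnegative everywhere.
\end{itemize}
{\em Then, as $\Lambda\to\infty$, $N=-{\cal A}\phi_y(0)$ is asymptotic to all orders to the formal solution of $N^2/{\cal A}-N_y=\Lambda^2{\cal C}+{\cal D}$ which begins with $\Lambda{\cal A}\sqrt{{\cal C}/{\cal A}}$. The error constants depend only on the bounds in (i) and (ii).}

To prove this, let $\tilde N$ be the formal series truncated at a high order. Put $\tilde\phi=\chi\exp(-\int_0^y\tilde N/{\cal A})$, where the smooth cutoff $\chi$ equals one near $0$ and is supported in $[0,1)$. By (i) and (ii), $\re\sqrt{{\cal C}/{\cal A}}$ has a positive lower bound. Hence $\tilde\phi$ is bounded, and the residual
${\cal R}=-({\cal A}\tilde\phi_y)_y+(\Lambda^2{\cal C}+{\cal D})\tilde\phi$
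is $O(\Lambda^{-n})$, with $n$ as large as we wish. Multiply the equation for $\tilde\phi-\phi$ by $e^{i\alpha}(\tilde\phi-\phi)^*$, integrate, and take the real part. This gives $\|\tilde\phi-\phi\|\leq C\Lambda^{-2}\|{\cal R}\|$ in $L^2(0,1)$. Green's identity now gives $N-\tilde N(0)=\int_0^1{\cal R}\phi\,dy=O(\Lambda^{-n})$, as claimed. We refer to this statement as the WKB estimate.

\section{Pole and finite part of the zeta function}

Let
\begin{equation}
p^2=\kappa^2+\nu^2V,\qquad \tau=\frac{\nu^2V}{p^2},\qquad H=1-3f,\qquad B=1-10f+15f^2 .
\end{equation}
Both $w$ and $w_b$ satisfy $w^2-w'=p^2+W$. The formal solution $\sum_{j\geq-1}w_j$ begins with
\begin{equation}
\begin{gathered}
w_{-1}=p,\qquad w_0=\frac{p'}{2p},\qquad w_1=\frac{w_0'-w_0^2+W}{2p},\\
w_2=\Big(\frac{w_1}{2p}\Big)',\qquad w_3=\Big(\frac{w_2}{2p}\Big)'-\frac{w_1^2}{2p}.
\end{gathered}
\label{wj}
\end{equation}
Since $rf'=f(1-f)$, $rp'=H\tau p/2$ and $r\tau'=H\tau(1-\tau)$, we have $w_j=c_j/(r^{j+1}p^j)$, with polynomials $c_j(f,\tau)$. One finds $c_0=H\tau/4$ and
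\begin{align}
8c_1&=f(3-4f)+B\tau-\tfrac54H^2\tau^2,\label{c1}\\
16c_2&=f(3-17f+16f^2)+(1-28f+118f^2-117f^3)\tau\nonumber\\
&\quad-\tfrac92HB\tau^2+\tfrac{15}4H^3\tau^3.\label{c2}
\end{align}

Consider first the remainder $R_b=w_b-\sum_{j=-1}^3w_j$. For finite $b$ the potential $V$ has a positive lower bound. Thus $R_b$ is analytic in $\kappa^2$ for $|\kappa|\leq\epsilon_0\nu$, with $\epsilon_0$ small. By the WKB estimate it is $O(|p|^{-4})$ there and for real $\kappa$, locally uniformly in $a$. Splitting the integral at $\epsilon_0\nu/2$, we see that $\cos\pi s\int\kappa^{-2s}R_b\,d\kappa$ is analytic for $\re s>-\frac32$ and is $O(\nu^{-3-2\re s})$. Its contribution to Eq.(\ref{force}) therefore converges for $\re s>-\frac12$, and we may put $s=0$.

For $b>b_0$ we have $0\leq w_b-w\leq w_{b_0}-w$. The last difference decays faster than any power of $p$, because the two functions have the same formal series. By dominated convergence the remainder contributes $-S/(\pi a^2)$ to $E'$ as $b\to\infty$, where
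\begin{equation}
S(f)=a^2\sum_\nu\nu\int_0^\infty R\,d\kappa,\qquad R=w-\sum_{j=-1}^3w_j .
\label{S}
\end{equation}
This expression converges absolutely, and by scaling it depends only on $f$.

The subtracted terms can be summed exactly. Write $\zeta_H(s)=\sum_\nu\nu^{-s}$, and $\dot\zeta_H$ for its derivative. By the beta integral, a term $\tau^kp^{-j}$ of $w_b$ contributes to Eq.(\ref{force})
\begin{equation}
\mu^{2s}V^{\frac{1-j}2-s}\,\zeta_H(2s+j-2)\,\frac{\Gamma(s+k+\frac{j-1}2)}{\Gamma(s-\frac12)\Gamma(k+\frac j2)} .
\end{equation}
As $\zeta_H(-2)=\zeta_H(0)=0$, the terms $w_0$ and $w_2$ give $O(s)$. For the others we introduce
\begin{equation}
G=\Big(\frac{\mu^2}V\Big)^s\frac{\Gamma(1+s)\Gamma(-\frac12)}{\Gamma(s-\frac12)}=1+s\Big(\ln\frac{4\mu^2}V-2\Big)+O(s^2)
\end{equation}
and the linear map $\langle\tau^k\rangle=(1+s)_k/(\frac32)_k$, where $(\cdot)_k$ is the rising factorial. Keeping the total derivative in $w_3$, we obtain
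\begin{equation}
\pi E_{out}'(s)=-\Big[G\,\zeta_H(2s+1)\frac{\langle c_2\rangle}{2fr}\Big]'+\frac{G\,Z-S}{r^2}+O(s),
\label{Eprime}
\end{equation}
where
\begin{equation}
Z=\frac{f\zeta_H(2s-3)}{4s(s-1)}-\zeta_H(2s-1)\Big[\frac{f(3-4f)}{16s}+\frac{1-30f+45f^2}{48}\Big]+\zeta_H(2s+1)\frac{\langle c_1^2\rangle}{2f}.
\end{equation}
Up to $O(s^2)$, Eqs.(\ref{c1}) and (\ref{c2}) give
\begin{align}
1680\langle c_2\rangle&=-2+11f-5f^2-30f^3+s(22-16f+160f^2-90f^3),\\
60480\langle c_1^2\rangle&=3(8+195f^2-480f^3+360f^4)\nonumber\\
&\quad+s(26-330f-1800f^2+5310f^3-3510f^4).
\end{align}
We use $\zeta_H(-3)=-\frac7{960}$, $\zeta_H(-1)=\frac1{24}$ and $\zeta_H(1+2s)=\frac1{2s}+\bar\gamma+O(s)$, where $\bar\gamma=\gamma+2\ln2$ and $\gamma$ is Euler's constant. Then $Z=-r^2J'/s+T+O(s)$, with
\begin{align}
J&=\frac{2f^{-1}+3+75f+30f^2}{20160\,r},\\
T&=-\frac f2\dot\zeta_H(-3)-\frac{f(3-4f)}8\dot\zeta_H(-1)+\bar\gamma\,\frac{8f^{-1}+195f-480f^2+360f^3}{40320}\nonumber\\
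&\quad+\frac{26f^{-1}-540+4941f-4140f^2-3510f^3}{241920}.
\end{align}

It remains to integrate Eq.(\ref{Eprime}) from the shell to infinity, with $dx/r^2=df/(2mf)$. The logarithm in $G$ is integrated by parts, which replaces $T$ by $T-rHJ$. The last fraction in $T$ then becomes
\begin{equation}
\frac{2f^{-1}-504+4149f-1800f^2-2430f^3}{241920}.
\end{equation}
The integral of $S$ converges because $S$ is regular at $f=1$, as the next section shows. The limits in Eq.(\ref{outdef}) therefore exist, and we obtain
\begin{equation}
P_{out}=\frac{f^{-1}-9-15f+15f^2}{5040\pi a},\qquad
P=P_{in}+P_{out}=\frac{f^{-1}-9+8\sqrt f-15f+15f^2}{5040\pi a},
\label{P}
\end{equation}
\begin{equation}
\boxed{\;E^{ren}_{out}=P_{out}\Big(\ln\frac{4\mu^2a^2}f-2\Big)-\frac{\ln f}{960\pi m}+\frac{Q(f)}{\pi a}+\frac1{2\pi m}\int_f^1\frac{S(f_1)}{f_1}\,df_1\;}
\label{Eout}
\end{equation}
where
\begin{align}
Q(f)&=\frac12\dot\zeta_H(-3)+\frac{1-2f}8\dot\zeta_H(-1)+\bar\gamma\,\frac{16f^{-1}-207+180f+240f^2}{40320}\nonumber\\
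&\quad-\frac{794f^{-1}+1863+4050f(1-f)}{241920}.
\end{align}
The total energy $E^{ren}$ is the sum of Eqs.(\ref{Ein}) and (\ref{Eout}). No analytic continuation is left in it.

For small mass, $P=-m/(140\pi a^2)+O(m^2/a^3)$. The volume divergence found in \cite{SA} is of order $m^2$, so the surface divergences do not cancel. In fact, with $k=\sqrt f$,
\begin{equation}
5040\pi afP=(k-1)(15k^5+15k^4+8k^2-k-1).
\end{equation}
The second factor has one positive root by Descartes' rule, and this root lies in $(0,1)$. Thus for $m>0$ the pole is absent at exactly one radius.

The residue can be checked in three ways. At $m=0$ it gives $P_{out}=-1/(630\pi a)$, as in \cite{CEK}. For $f\to0$, the residue of the boost energy $4mE_{out}$ per unit area behaves as $1/(2520\pi^2d^2)$, where $d=4m\sqrt f$ is the distance to the horizon. This agrees with the accelerated plate of \cite{SDY}, whose $s+1$ is our $2s$. Finally,
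\begin{equation}
P_{out}=\frac{(1-3f)^3}{5040\pi af}+\frac{(1-f)(1-3f)}{240\pi a}-\frac{(1-f)^2}{240\pi a}.
\end{equation}
These terms have the form of the three invariants in the integrated anomaly \cite{Fursaev,Solodukhin}: the cube of the traceless extrinsic curvature of the world tube, its contraction with the Weyl tensor, and the squared Weyl tensor in the bulk. The pole is absorbed by the couplings of these invariants.

\section{Analyticity in the mass}

Put $r=ay$, $\kappa=\sqrt f\,z/a$ and $\psi=y\phi$, where $f$ is now the value at the shell. Eq.(\ref{radial}) becomes
\begin{equation}
({\cal A}\phi_y)_y={\cal Q}\phi,\qquad {\cal A}=y(y-1+f),\qquad {\cal Q}=l(l+1)+\frac{z^2y^3f}{y-1+f},\qquad y\geq1 .
\label{cplx}
\end{equation}
With $\phi(1)=1$ and $N=-{\cal A}\phi_y(1)$ we have $aw=N-f$, and so
\begin{equation}
S(f)=\sqrt f\,\sum_\nu\nu\int_0^\infty dz\,\Big[N-f-\sum_{j=-1}^3\frac{c_j(f,\tau)}{f^{j/2}(\nu^2+z^2)^{j/2}}\Big],\qquad \tau=\frac{\nu^2}{\nu^2+z^2}.
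\label{Sz}
\end{equation}

We keep the local frequency $z>0$ real, and let $f$ range over a compact subset of $\mathbb C\setminus(-\infty,0]$. Let $\vartheta=\arg f$. The argument of $y-1+f$ lies between $0$ and $\vartheta$, and hence so does that of $f/(y-1+f)$. After multiplication by $e^{-i\vartheta/2}$, the coefficient ${\cal A}$ and both terms of ${\cal Q}$ therefore lie in the sector $|\arg|\leq|\vartheta|/2<\pi/2$. Moreover $|y-1+f|/y$ is bounded above and below. The form ${\cal B}_f(\phi,\chi)=\int_1^\infty({\cal A}\phi_y\chi_y+{\cal Q}\phi\chi)dy$ thus satisfies
\begin{equation}
|{\cal B}_f(\phi,\chi)|\leq C\|\phi\|\,\|\chi\|,\qquad
\re\big[e^{-i\vartheta/2}{\cal B}_f(\phi,\phi^*)\big]\geq C^{-1}\|\phi\|^2,
\end{equation}
where $\|\phi\|^2={\cal B}_1(\phi,\phi^*)$ and $C$ does not depend on $l$ or $z$.

By the Lax--Milgram theorem, Eq.(\ref{cplx}) has a unique solution of finite norm with $\phi(1)=1$. It depends analytically on $f$, since the form does. Hence $N={\cal B}_f(\phi,\phi)$ is analytic. It is also bounded by a constant times its value at $f=1$, which controls the integrand of Eq.(\ref{Sz}) for bounded $\nu$ and $z$. For large $\Lambda^2=\nu^2+z^2$ the WKB estimate applies, with ${\cal D}=-\frac14$ and $\alpha=-\vartheta/2$. Its terms are analytic in $f$ and coincide with the subtracted terms for $0<f<1$, hence everywhere. The integrand is therefore uniformly $O(\Lambda^{-4})$, and $S$ is analytic on $\mathbb C\setminus(-\infty,0]$.

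With $u=2m/a$, the last term of Eq.(\ref{Eout}) equals
\begin{equation}
\frac1{\pi a}\int_0^1\frac{S(1-ut)}{1-ut}\,dt .
\end{equation}
The other terms are elementary and regular at $u=0$. {\em Therefore, at fixed $\mu a$, the function $aE^{ren}$ is analytic in $u$ on $\mathbb C\setminus[1,\infty)$. In particular the series
\begin{equation}
E^{ren}=2P\ln\mu a+\frac1a\sum_{n=0}^\infty e_n\Big(\frac{2m}a\Big)^n
\label{series}
\end{equation}
converges for every $a>2m$.} No logarithm of $m/a$ appears at any order, in spite of the long range of the field. The coefficients may be calculated by differentiating Eq.(\ref{Sz}) under the sum and the integral. At $m=0$ we have $\psi\propto\sqrt r K_\nu(\kappa r)$, and Eq.(\ref{force}) becomes the derivative of the exterior formula of \cite{CEK}. Thus $e_0\simeq0.002817$ is the known flat value \cite{BM,CEK}.

\section{The shell near the horizon}

We now find $S$ for $f\to0$, including its constant term. We first expand each mode about the accelerated plate, and then sum the expansion over $\nu$ and $\kappa$. Until Eq.(\ref{Sas}) we use units $2m=1$. Let
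\begin{equation}
v=V(a)=f(1-f)^2,\qquad q=\nu^2v,\qquad p^2=\kappa^2+q,\qquad \theta=q\,\partial_q,
\end{equation}
and let $\xi\geq0$ be the coordinate $x$ measured from the shell.

In terms of $Y=(r-1)e^{r-1}$, which is proportional to $e^\xi$, we have $V=Y-4Y^2+O(Y^3)$ and $W=\frac34Y+O(Y^2)$. These estimates hold for all $Y>0$, since $V$ and $W$ are bounded. Hence, uniformly in $\xi$,
\begin{equation}
\begin{gathered}
U-qe^\xi=O\big(v(qe^{2\xi}+e^\xi)\big),\qquad U-qe^\xi-vU_1=O\big(v^2(qe^{3\xi}+e^{2\xi})\big),\\
U_1=4q(e^\xi-e^{2\xi})+\tfrac34e^\xi .
\end{gathered}
\label{Uexp}
\end{equation}
For the potential $qe^\xi$, the decaying solution and its logarithmic derivative are
\begin{equation}
\psi_0=\frac{K_{2\kappa}(2\sqrt q\,e^{\xi/2})}{K_{2\kappa}(2\sqrt q)},\qquad
\omega=-\theta\ln K_{2\kappa}(2\sqrt q),\qquad \theta\omega=\omega^2-p^2 .
\label{rind}
\end{equation}
The first correction to $w$ is $v\tilde\omega$, with $\tilde\omega=\int U_1\psi_0^2\,d\xi$. It can be found explicitly. The minimum principle gives $\int e^\xi\psi_0^2\,d\xi=\partial_q\omega$. Integrating the identity $(\psi_0^2)'''=4(\kappa^2+qe^\xi)(\psi_0^2)'+2qe^\xi\psi_0^2$ against $e^\xi$ gives
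\begin{equation}
6q\int e^{2\xi}\psi_0^2\,d\xi=2\theta\omega+2\omega+1+(1-4\kappa^2)\partial_q\omega .
\end{equation}
Therefore
\begin{equation}
\tilde\omega=-4\omega-\tfrac23+\partial_q\big[(\tfrac83p^2+\tfrac1{12})\omega\big].
\label{tilde}
\end{equation}
Let $\omega_j$ be $w_j$ at $v=0$, with $q$ and $\kappa$ fixed, and put $\rho=\omega-\sum_{j=-1}^3\omega_j$. From Eq.(\ref{wj}),
\begin{equation}
\begin{gathered}
\omega_{-1}=p,\qquad\omega_0=\frac\tau4,\qquad \omega_1=\frac{\tau-\frac54\tau^2}{8p},\qquad
\omega_2=\frac{\tau-\frac92\tau^2+\frac{15}4\tau^3}{16p^2},\\
\omega_3=\frac{\tau-\frac{47}4\tau^2+\frac{221}8\tau^3-\frac{1105}{64}\tau^4}{32p^3}.
\end{gathered}
\label{omj}
\end{equation}
Removing from Eq.(\ref{tilde}) the terms of its large $p$ expansion through order $p^{-3}$ leaves
\begin{equation}
\tilde\rho=-4\rho+\partial_q\big[\tfrac83p^2\rho+\tfrac1{12}(\rho+\omega_2+\omega_3)\big].
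\label{rhot}
\end{equation}

We must show that $\Delta=R-\rho-v\tilde\rho$ is negligible in Eq.(\ref{S}). Let $\psi$ be the exact minimizer of Eq.(\ref{min}), and $\varphi=\psi_0-\psi$. Then
\begin{equation}
w=\omega+\int(U-qe^\xi)\psi_0^2\,d\xi-{\cal E}[\varphi],\qquad
{\cal E}[\varphi]=\int(U-qe^\xi)\psi_0\varphi\,d\xi .
\end{equation}
Since $\varphi(0)=0$, we have $\varphi(\xi)^2\leq\xi\,{\cal E}[\varphi]$. With Eq.(\ref{Uexp}) this gives
\begin{equation}
|w-\omega-v\tilde\omega|\leq Cv^2\Big\{\int(qe^{3\xi}+e^{2\xi})\psi_0^2\,d\xi+\Big[\int(qe^{2\xi}+e^\xi)\psi_0\sqrt\xi\,d\xi\Big]^2\Big\}.
\label{err}
\end{equation}
By the minimum principle, $\omega\geq p$ and $\omega$ increases with $\kappa$. Hence
\begin{equation}
\psi_0\leq e^{-p\xi},\qquad \psi_0\leq K_0(2\sqrt q\,e^{\xi/2})/K_0(2\sqrt q).
\label{psib}
\end{equation}

Suppose first that $p\geq4$. The first of these bounds makes Eq.(\ref{err}) of order $v^2p$. The WKB estimate gives $w-\sum_{j<n}w_j=O(p^{-n})$ uniformly for small $v\geq0$, since $V/v$ tends smoothly to $e^\xi$ on $[0,1]$. In both estimates $q$ and $v$ may be varied independently, because $\kappa^2+U$ stays nonnegative. Each $w_j$ differs from its linear Taylor polynomial in $v$ by $O(v^2p^{-j})$. Comparing these estimates at $v=p^{-17}$ and $n=32$ shows that $\tilde\omega=\sum_{j<15}\partial_vw_j|_{v=0}+O(p^{-15})$. Consequently
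\begin{equation}
|\Delta|\leq C\min(v^2p,\ v^2p^{-4}+p^{-15}).
\end{equation}
The measure $\sum\nu\int d\kappa$ of the region $p\leq p_1$ is $O(p_1^3/v)$. Splitting at $p=v^{-1/8}$, we find that the modes with $p\geq4$ contribute $O(v^{1/2})$.

For $p\leq4$ put $L=\ln(64/q)$ and $\eta=\xi+\ln q$. Both bounds in Eq.(\ref{psib}) are at most one, and $K_0(2\sqrt q)\geq L/C$. Combining them with exponents $\frac18$ and $\frac34$, and using $\kappa\leq p\leq4$, gives
\begin{equation}
\psi_0\leq Cq^{\kappa/8}L^{-3/4}e^{|\eta|/2}K_0(2e^{\eta/2})^{3/4}.
\end{equation}
Since $v/q=\nu^{-2}$ and $\xi\leq L+|\eta|$, the right side of Eq.(\ref{err}) is $O(\nu^{-4}q^{\kappa/4}L^{-1/2})$. Its integral over $\kappa$ is $O(\nu^{-4}L^{-3/2})$, and the sum with weight $\nu$ is $O(|\ln v|^{-3/2})$. The Taylor errors of the subtracted terms are $O(v^2p^{-3})$ and add only $O(v|\ln v|)$. We have thus proved
\begin{equation}
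(1-f)^2S=\sum_\nu\nu\big[(1-4v)g+v\,\partial_qh\big]_{q=\nu^2v}+O(|\ln v|^{-3/2}),
\label{Sgh}
\end{equation}
where
\begin{equation}
g(q)=\int_0^\infty\rho\,d\kappa,\qquad
h(q)=\int_0^\infty\big[\tfrac83p^2\rho+\tfrac1{12}(\rho+\omega_2+\omega_3)\big]d\kappa .
\label{gh}
\end{equation}

To sum over $\nu$ we need $g$ and $h$, with three derivatives, at both ends of their range. The function $\omega$ and its formal series obey the same Riccati equation (\ref{rind}). The series may therefore be differentiated, and $\theta^j\rho=O(p^{-4})$ for $p\geq1$. For large $q$ this gives $\theta^jg=O(q^{-3/2})$ and $\theta^jh=O(q^{-1/2})$.

For $q\leq1$ put $\delta=\omega-\kappa\geq0$. Since $\theta\delta=\delta(\delta+2\kappa)-q$, we have $\theta^j\delta=O((1+\kappa)^3(\delta+q))$ for $j\leq3$. If $\kappa\geq4$, the trial function $e^{-\kappa\xi}$ gives $\delta\leq q$. Then $\theta^j\rho=O(\min(q\kappa^3,\kappa^{-4}))$, and this range contributes $O(q^{1/7})$ to Eq.(\ref{gh}). If $\kappa\leq4$, we take the trial function $\sinh\kappa(L-\xi)/\sinh\kappa L$ on $[0,L]$, which is at most $1-\xi/L$. It gives
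\begin{equation}
\delta\leq\kappa(\coth\kappa L-1)+\frac{128}{L^2},\qquad \int_0^4\delta\,d\kappa=O(L^{-2}).
\end{equation}
The remaining terms are explicit. From Eq.(\ref{omj}),
\begin{equation}
\begin{gathered}
\int_0^\infty\omega_1d\kappa=\frac1{48},\qquad \int_0^\infty\omega_2d\kappa=-\frac{\pi}{2048\sqrt q},\\
\int_0^\infty\omega_3d\kappa=\frac1{2520q},\qquad \int_0^\infty p^2\omega_3d\kappa=\frac1{4480}.
\end{gathered}
\end{equation}
Restricting these four integrals to $\kappa\leq4$ changes them by $O(q)$, and all the other explicit terms contribute $O(\sqrt q)$ there. Hence, as $q\to0$,
\begin{equation}
g=-\frac1{2520q}+\frac\pi{2048\sqrt q}-\frac1{48}+O(L^{-2}),\qquad
h=-\frac1{1680}-\frac1{576}+O(L^{-2}),
\label{small}
\end{equation}
and the remainders keep their order under $\theta$, $\theta^2$ and $\theta^3$.

We separate from $g$ its three explicit terms, multiplied by a smooth cutoff which equals one near $q=0$. By Mellin transformation, their sums over $\nu$ are given by the corresponding integrals, together with the constants $\bar\gamma$, $\zeta_H(0)=0$ and $\zeta_H(-1)=\frac1{24}$, up to errors smaller than any power of $v$. To the rest, $F(q)$, we apply the Euler--Maclaurin midpoint formula on $\nu\geq1$. The first cell, the end point term and the remainder, which is bounded by a constant times $\int_1^\infty\nu^{-2}\max_{j\leq3}|\theta^jF|\,d\nu$, are all $O(|\ln v|^{-2})$. Thus
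\begin{equation}
\begin{gathered}
\sum_\nu\nu\,g(\nu^2v)=\frac{\ln v-2\bar\gamma+I}{5040\,v}-\frac1{1152}+O(|\ln v|^{-2}),\\
I=\int_0^1\Big(2520g+\frac1q\Big)dq+2520\int_1^\infty g\,dq .
\end{gathered}
\label{I}
\end{equation}
In the same way $\sum\nu v\,\partial_qh=\sum\nu^{-1}\theta h=-\frac12h(0)+O(|\ln v|^{-2})$, and $-\frac12h(0)=\frac1{3360}+\frac1{1152}$. We insert these sums in Eq.(\ref{Sgh}). Using $(1-4v)/[v(1-f)^2]=f^{-1}+O(f)$ and $\ln v=\ln f-2f+O(f^2)$, we obtain
\begin{equation}
S(f)=\frac{\ln f-2\bar\gamma+I}{5040f}-\frac1{10080}+O(|\ln f|^{-3/2}).
\label{Sas}
\end{equation}
The error is integrable with respect to $df/f$ at $f=0$. Therefore
\begin{equation}
5040\int_f^1\frac{S(f_1)}{f_1}df_1=\frac{\ln f+1-2\bar\gamma+I}f+\frac12\ln f+{\rm const}+O(|\ln f|^{-1/2}).
\label{intS}
\end{equation}

In Eq.(\ref{Eout}) we have $P_{out}=(f^{-1}-10+O(f))/(10080\pi m)$. The coefficient of $\ln f$ in $10080\pi mE^{ren}_{out}$ is then
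\[
-(f^{-1}-10)-\tfrac{21}2+(f^{-1}+\tfrac12)=0,
\]
up to $O(f)$. The interior energy tends to zero. Hence
\begin{equation}
\boxed{\;E^{ren}=\frac1{10080\pi m}\Big[\frac{\ln(16\mu^2m^2)+I-\frac{421}{24}}f+C_0+O(|\ln f|^{-1/2})\Big]\;}
\label{hor}
\end{equation}
where the constant $C_0$ depends only on $\mu m$. In particular, the Taylor series of $aE^{ren}$ in $2m/a$ has radius of convergence exactly one, with the possible exception of a single value of $\mu a$.

\section{Covariant renormalization}

In Eq.(\ref{def}) the scale $\mu$ is a frequency at infinity. It corresponds to the proper scale $\mu/\sqrt f$, which changes when the shell is moved. To compare different radii with fixed local couplings, one should instead use
\begin{equation}
E^{cov}=\lim_{t_0\to\infty}\frac{{\cal W}}{t_0},\qquad {\cal W}=-\frac12\frac d{ds}\big[\mu^{2s}\zeta_D(s)\big]_{s=0},
\end{equation}
where $D=-\Box+\frac16{\sf R}$ acts on the Euclidean section with time period $t_0$, and ${\sf R}$ is the scalar curvature. The outer wall is removed as in Eq.(\ref{outdef}).

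We pass to $E^{cov}$ by the conformal transformation method of \cite{DS}, for which we need two known results. First, for an ultrastatic metric, $E^{cov}=E^{ren}+(2-2\ln2)P$ and $\zeta_D(0)=-2Pt_0$ \cite{BVW}. This applies to the optical metric $ds^2/f$, which has the same frequencies as our problem. Second, along the family $e^{2\epsilon\sigma}ds^2$ the value $\zeta_D(0)$ is constant, and $-d{\cal W}/d\epsilon$ equals the smeared heat kernel coefficient
\begin{equation}
\frac1{16\pi^2}\int\sigma\Big(\frac{{\sf C}^2}{120}-\frac{{\sf E}}{360}+\frac{\Box{\sf R}}{180}\Big)d{\rm vol}+\text{boundary terms}.
\label{a4}
\end{equation}
Here ${\sf C}$ is the Weyl tensor and ${\sf E}$ the Gauss--Bonnet density. The boundary terms are local invariants of dimension three, linear in $\sigma$ and its derivatives. For $\sigma=1$, Eq.(\ref{a4}) equals $\zeta_D(0)$ \cite{DS,BG,Vassilevich}.

Outside the shell we take $\sigma=\frac12\ln f$ and $-1\leq\epsilon\leq0$. The metric has the form $n^2dt^2+dX^2+\hat r^2d\Omega^2$, with $n=f^{(1+\epsilon)/2}$ and $\hat r=rf^{\epsilon/2}$. Writing $u=1-f$, we have
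\begin{equation}
n\hat r^2{\sf C}^2dX=\frac{48m^2}{r^4}dr,\qquad
n\hat r^2{\sf E}=8\big[n_X(\hat r_X^2-1)\big]_X,\qquad
{\sf R}=-\frac{3\epsilon^2u^2}{2r^2f^{1+\epsilon}} .
\end{equation}
Hence the bulk term of Eq.(\ref{a4}) without the factor $\sigma$, taken per unit time over the region beyond radius $r$, is
\begin{equation}
A_\epsilon(r)=\frac1{4\pi r}\Big[\frac{(1-\epsilon^2)u^2}{45}-\frac{\epsilon^2(1+\epsilon)u^3}{180f}\Big].
\end{equation}

We integrate the bulk term by parts. The terms with undifferentiated $\sigma(a)$ then combine, by the invariance of $\zeta_D(0)$, and contribute $P_{out}\ln f$ to the energy. Next, $d/dX=(\hat r\sqrt f)^{-1}f(1-f)\,d/df$ and $\hat r^{-2}=f(\hat r\sqrt f)^{-2}$. Each boundary term with derivatives of $\sigma$ is therefore a cubic polynomial in $f$ divided by $af$. What remains is
\begin{equation}
-\int_{-1}^0d\epsilon\int_a^\infty A_\epsilon\,\partial_r\sigma\,dr
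=-\frac1{16\pi m}\int_f^1\Big[\frac{2(1-f_1)^3}{135f_1}-\frac{(1-f_1)^4}{2160f_1^2}\Big]df_1 .
\end{equation}
The coefficient of $1/f_1$ in the integrand is $\frac1{60}$. So this expression equals $\ln f/(960\pi m)$, plus another cubic polynomial divided by $af$. The logarithm cancels the second term of Eq.(\ref{Eout}), which was obtained independently from the mode sum. Inside the shell $\sigma$ is constant and gives $P_{in}\ln f$. Altogether
\begin{equation}
E^{cov}=2P\ln\mu a+\frac1{2\pi m}\int_f^1\frac{S(f_1)}{f_1}df_1+\frac{\Pi(f)}a,
\label{cov}
\end{equation}
where $\Pi$ is a linear combination of $f^{-1},1,\sqrt f,f,f^2$ with numerical coefficients.

Finite counterterms may still be added. A surface invariant of dimension $j\leq3$, built from the curvatures and extrinsic curvatures of the two faces, contributes $a^{2-j}f^{(1-j)/2}$ times a polynomial in $\sqrt f$. The bulk terms contribute multiples of $(1-f)^2/a$ and $a^3(1-\sqrt f)$. None of these contains $\ln f$ or grows faster than $1/f$. From Eqs.(\ref{intS}) and (\ref{cov}) we finally obtain
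\begin{equation}
\boxed{\;E^{cov}=\frac1{10080\pi m}\Big[\Big(\frac1f+\frac12\Big)\ln f+\frac{C_1}f+C_2+O(|\ln f|^{-1/2})\Big]\;}
\label{covhor}
\end{equation}
with constants $C_1$ and $C_2$ which depend on $\mu m$. {\em Both logarithmic terms are independent of $\mu$ and of all these counterterms.}

Eq.(\ref{Sas}) also controls the derivative. At fixed $m$,
\begin{equation}
-\frac{\partial E^{cov}}{\partial a}=\frac{\ln f+O(1)}{20160\pi m^2f^2},\qquad f\to0,
\end{equation}
so the force is directed inward near the horizon. For large $a$, on the other hand, $E^{cov}\sim e_0/a>0$ and the force is directed outward. Thus $E^{cov}$ attains a positive maximum at a finite radius, where the Casimir force vanishes.

\section{Conclusions}

We have evaluated the Casimir energy of a Dirichlet shell with flat interior and Schwarzschild exterior at arbitrary compactness. Its residue is given by Eq.(\ref{P}). It is already nonzero at first order in the mass, because the two faces of the shell have different extrinsic curvatures. The finite part is the sum of Eqs.(\ref{Ein}) and (\ref{Eout}). These formulas replace the formal expression of \cite{SA}.

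The energy is analytic in $2m/a$ on a cut plane, so the weak-field series determines it for every shell outside the horizon. Near the horizon the spectral energy has a simple pole in $f$ and no other divergent term. The covariant energy has in addition the two logarithms of Eq.(\ref{covhor}). The leading one has the coefficient expected from the accelerated plate \cite{SDY}, and the second is a correction due to the curved geometry. The leading logarithm drives the energy to $-\infty$ for every choice of local couplings.

These results concern the ground state, an ideal boundary and a fixed background. The coefficients $e_n$ and the constant $I$ are given by convergent expressions, which we have not evaluated numerically. Since the energy is unbounded as $a\to2m$, back-reaction must be included for a physical shell sufficiently close to its gravitational radius.

\end{document}
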